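\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{sharplaw}{Sharp Quasi-Additivity Law}
\newtheorem*{threshold}{Threshold Theorem}
\newtheorem*{covering}{Covering Lemma}
\newtheorem*{heights}{Heights Theorem}
\numberwithin{equation}{section}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathbf N}
\newcommand{\PP}{\mathbb P}
\newcommand{\di}{\partial}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\area}{\operatorname{area}}
\newcommand{\inter}{\operatorname{int}}
\renewcommand{\mod}{\operatorname{mod}}

\begin{document}

\title{The sharp Quasi-Additivity Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Quasi-Additivity Law of Kahn and Lyubich is an inequality $Y^2\le 2XZ$ between three conformal moduli of a family of archipelagos on a bordered Riemann surface. It holds once $Y$ exceeds a threshold depending on the topology. The best constant was known to lie between $32/27$ and $4/3$. We prove that it equals $32/27$, and we determine the threshold up to an absolute factor. For $N$ islands in a disk the threshold is linear in $N$.
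\end{abstract}

\maketitle

\section{Introduction}

Many proofs of \emph{a priori} bounds in holomorphic dynamics proceed by showing that a nearly degenerate annulus forces an even more degenerate one elsewhere. Two basic tools for this are the Quasi-Additivity Law of Kahn and Lyubich \cite{KL} and its consequence, the Covering Lemma; see \cite{KL2,K} for their first applications. In this paper we find the best constant in the Law and the amount of degeneration that it requires.

Let $S$ be a compact connected Riemann surface with non-empty boundary. An \emph{archipelago} is a non-empty compact subsurface of $\inter S$ with smooth boundary, and its components are \emph{islands}. Write $\WW(S,A)$ for the extremal width of the family of curves joining $\di S$ to $A$. For disjoint archipelagos $A_1,\dots,A_N$, put
\[
X=\WW\Big(S,\bigcup_j A_j\Big),\qquad Y=\sum_j\WW(S,A_j),\qquad
Z=\sum_j\WW\Big(S\sm\bigcup_{i\ne j}A_i,\ A_j\Big).
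\]
One always has $X\le Y\le Z$ and $Y\le NX$. Let $n$ be the total number of islands, and let $\kappa=\max\{0,-\chi(S)\}$.

Kahn and Lyubich proved that $Y\ge K$ implies $Y^2\le 2XZ$, where $K$ depends only on the topological complexity $\mathrm{Top}=-\chi(S)+\sum_j\#\operatorname{Comp}\di A_j$. The threshold given by their proof contains the factor $N!\,(108\,\mathrm{Top}^3)^{N+1}$. They also noted that any constant above $4/3$ can replace $2$, while no constant below $32/27$ can. Our main result closes this gap.

\begin{sharplaw}
Let $X^*=\max\{X,10^6\kappa\}$. There is an absolute constant $C$ such that
\[
Y\le\sqrt{\tfrac{32}{27}\,X^*Z}+C(\kappa+n).
\]
\end{sharplaw}

\noindent\textbf{A simple example.}
In the flat cylinder $(\mathbb R/W\mathbb Z)\times[0,4]$, take the two circles at heights $1$ and $3$. Then $X=2W$, $Y=8W/3$ and $Z=3W$, so $Y^2=\frac{32}{27}XZ$ for every $W$. Thickening the circles into annuli changes the moduli arbitrarily little. This recovers the lower bound stated in \cite{KL}.

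\smallskip
The error terms in the Sharp Law give the right threshold in all the parameters at once.

\begin{threshold}
There are absolute constants $C,c,N_0>0$ with the following properties. Let $0<\eps\le1$ and
\[
K=N\kappa+\frac{\kappa+n}{\eps}.
\]
{\rm(i)} If $Y\ge CK$, then $Y^2\le(\frac{32}{27}+\eps)XZ$.

\noindent{\rm(ii)} For any integers $n\ge N\ge N_0$ and $\kappa\ge0$, there is a configuration with parameters at most $N,n,\kappa$ for which $Y\ge cK$ and $Y^2>(\frac{32}{27}+\eps)XZ$.
\end{threshold}

So for fixed $\eps$ the optimal threshold has order $N$ for $N$ islands in a disk, and order $\mathrm{Top}^2$ in terms of the topological complexity alone. Our constant $C$ is very large. For the original inequality $Y^2\le2XZ$, however, a short argument shows that $Y\ge14400(N\kappa+n)$ suffices (Corollary~\ref{explicit}).

Passing to a Galois covering as in \cite{KL}, we obtain:

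\begin{covering}
There is an absolute constant $c>0$ with the following property. Let $\Lambda\Subset\Lambda'\Subset U$ and $B\Subset B'\Subset V$ be Jordan disks, and let $f:(U,\Lambda',\Lambda)\to(V,B',B)$ be a branched covering of degree $D$ on $U$ and $d$ on $\Lambda'$. If $0<\eps\le1$ and $\mod(U\sm\Lambda)<c\,\eps/D^2$, then
\[
\mod(V\sm B)\,\mod(B'\sm B)\le\big(\tfrac{32}{27}+\eps\big)\,d^2\mod(U\sm\Lambda)^2 .
\]
\end{covering}

Drach \cite{D} recently proved this inequality by a hyperbolic area argument, with the constant $32$ and the threshold $1/(32\pi D^3)$. He also treats maps of infinite degree, and suggests that his method may extend to the Quasi-Additivity Law. We do not claim that our constant or threshold is optimal in the Covering Lemma.

From \cite{KL} we borrow the harmonic foliations, the buffers, the listing of archipelagos by first appearance, and the reduction to an arithmetic inequality. Our ``channels'' are a variant of Kahn's canonical lamination \cite{K}. The use of random subfamilies follows the sampling method of Clarkson and Shor \cite{CS}. The classical facts that we need are collected in the Appendix.

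\section{Sharp Quasi-Additivity Law}

\subsection{Outline of the proof}

The modulus $Y$ is the total width of $N$ foliations, whose leaves join $\di S$ to the individual archipelagos. For a random subfamily of the archipelagos, most final segments of these leaves run in a few disjoint rectangles, and so they cover each point at most twice. This alone proves the Law, with room to spare, when $Z/X^*$ is large (\S\ref{random}). It also shows that the leaves visiting very many archipelagos cost only a small part of $Z$ (\S\ref{deepsec}).

The other leaves are organized into bundles with a common itinerary, at a loss of $O(\kappa+n)$ in width (\S\S\ref{bandsec}--\ref{bundlesec}). A gap between two archipelagos is counted twice in $Z$, and it can be crossed by two bundles going in opposite directions. Sharing it equally between them gives the constant $4/3$. We show that the second gap of one bundle can overlap only the last gap of another (\S\ref{overlapsec}). This permits an unequal sharing, which gives $32/27$.

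\subsection{Channels}

Put $A_0=\di S$, $\NN=\{1,\dots,N\}$ and $\tau=\kappa+n$. For $T\subset\NN$, let
\[
A_T=\bigcup_{j\in T}A_j,\qquad S_T=S\sm\inter A_T,\qquad \tau_T=\kappa+n_T,
\]
where $n_T$ is the number of islands in $A_T$. Each component of $\di S_T$ lies in one set $A_a$, and we call $a$ its \emph{label}. A \emph{crossing} is a path in $S_T$ joining boundary components with different labels. Paths may have self-intersections. Metrics are measurable conformal metrics, extended by zero to $S$, and $\mu(\alpha)$ is the $\mu$-length of a path $\alpha$.

\begin{lem}\label{channels}
Let $T\ne\emptyset$. There are disjoint relatively open subsets of $S_T$, called channels, and metrics $\mu_{T,a}$, $a\in T$, with the following properties.

\noindent{\rm(i)} Each channel is either an annular component of $S_T$, or a rectangle without its vertical sides that meets $\di S_T$ exactly in its horizontal sides. There are at most $3\tau_T$ rectangles. The channels cover $\di S$ except for corners of the rectangles.

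\noindent{\rm(ii)} $\sum_{a\in T}\area(\mu_{T,a})\le24\tau_T$.

\noindent{\rm(iii)} A crossing with an endpoint on $A_a$, $a\in T$, and of $\mu_{T,a}$-length less than $1$ lies in a channel.
\end{lem}

\begin{proof}
The union of $A_T$ with the disk components of $S_T$ has Euler characteristic at most $n_T$. Hence $\sum|\chi(\Sigma)|\le\tau_T$, where $\Sigma$ runs over the components of $S_T$ with $\chi(\Sigma)<0$. By \S\ref{strebel}, each such $\Sigma$ consists of flat cylinders of height $1$, one at each boundary component, glued along a graph with at most $3|\chi(\Sigma)|$ edges. The vertical segments through an open edge fill a rectangle of height $2$. These rectangles and the annular components are the channels, and (i) follows.

The \emph{buffers} of a flat rectangle are its parts within horizontal distance $1$ of the two vertical sides. Let $\mu_{T,a}$ be the flat metric on the buffers of the rectangles that have a horizontal side on $A_a$. A rectangle contributes area at most $4$ to at most two of these metrics. This gives (ii).

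Suppose that a crossing starts on $A_a$ and lies in no channel. Then it meets both the graph and a vertical side. Stop it as soon as it has met both. The stopped path stays in the closed rectangles having a horizontal side on $A_a$. If it stays in their buffers, its $\mu_{T,a}$-length is at least $1$, because it reaches the graph. Otherwise it crosses a buffer horizontally, with the same conclusion.
\end{proof}

A crossing that lies in a channel is called \emph{tame}. Put $\mu_T=\max_a\mu_{T,a}$, so that crossings of $\mu_T$-length less than $1$ are tame. (For $T=\emptyset$ we take no channels and $\mu_T=0$.) Since the channels are disjoint,
\begin{equation}\label{pair}
\text{two tame crossings of $S_T$ that meet join the same pair of labels.}
\end{equation}

\subsection{Harmonic foliations}

Let $u_j$ be the harmonic function on $S\sm A_j$ equal to $0$ on $\di S$ and to $1$ on $\di A_j$. With finitely many exceptions, its gradient lines starting on $\di S$ reach $A_j$. These are the \emph{leaves} of $\FF_j$. We parametrize the leaves of all the $\FF_j$ by their starting points in $\Gamma=\di S\times\NN$. The conjugate differentials $|du_j^*|$ define a measure $\nu$ on $\Gamma$, and $\nu(\Gamma)=Y$.

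Let $\sigma$ be a metric, and let $\delta$ be an arc of a leaf along which $u_j$ increases by $t$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\frac{\sigma(\delta)^2}{t}\le\int_\delta\Big(\frac{\sigma}{|du_j|}\Big)^2du_j .
\end{equation}
Integrating the right side against $\nu$ gives the $\sigma$-area covered by the arcs, counted with multiplicity. In particular, if arcs $\delta_\gamma\subset\gamma$, $\gamma\in E$, cover each point at most $M$ times, then
\begin{equation}\label{LA}
\int_E\sigma(\delta_\gamma)^2\,d\nu\le M\area(\sigma).
\end{equation}

For $0\le a\le N$, let $v_a$ be the continuous function on $S$ that equals $1$ on $A_a$, equals $0$ on the other sets $A_b$, and is harmonic elsewhere. Define a metric $\rho$ by $\rho^2=\frac12\sum_{a=0}^N|dv_a|^2$. Then
\[
\int_S|dv_0|^2=X,\qquad 2\int_S\rho^2=X+Z .
\]
A path from $A_a$ to $A_b$, $a\ne b$, has $\rho$-length at least $1$, since the vector $(v_0,\dots,v_N)$ moves a distance $\sqrt2$ along it.

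The \emph{word} of a path is the list of the labels $j\in\NN$ of the archipelagos that it meets, in order of first appearance. The \emph{depth} of a leaf is the length of its word. If a leaf of $\FF_j$ has depth $l$, then reading it backward we meet the labels for the first time in some order
\[
d_0=j,\ d_1,\ \dots,\ d_{l-1},\ d_l=0 .
\]
A \emph{gap} is an open arc of a leaf that misses $A_0\cup\dots\cup A_N$ and joins two different labels. Its closure is a crossing of $S_\NN$. The $i$-th gap of a leaf is the one that ends where the $i$-th letter of its word first appears.

If $j\in T$, the \emph{terminal segment} of a leaf of $\FF_j$ is its part after the last point on $A_0\cup A_{T\sm\{j\}}$. It is a crossing of $S_T$.

\begin{lem}\label{terminal}
Fix $T$. The leaves of the $\FF_j$, $j\in T$, whose terminal segments are not tame have total measure at most $24\tau_T$. Each point lies on at most two tame terminal segments. If one of them is a whole leaf, it is the only one.
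\end{lem}

\begin{proof}
For the first claim, apply (\ref{LA}) to each $\FF_j$ with the metric $\mu_{T,j}$, and sum. Distinct terminal segments through a point end on distinct archipelagos, so the other claims follow from (\ref{pair}).
\end{proof}

\subsection{Random subfamilies}\label{random}

\begin{prop}\label{sampling}
For every $\la\ge\sqrt2$,
\[
(2\la-1)\Big(Y-20\sqrt{Y(\la\kappa+n)}\Big)\le Z+(\la^2-1)X .
\]
\end{prop}

\begin{proof}
Let $q=1-1/\la$ and $p=1-q^2=(2\la-1)/\la^2\ge1/\la$. Put each label of $\NN$ into $T$ independently with probability $p$. For a leaf $\gamma$ of $\FF_j$, let $\beta(\gamma)$ be the probability that its terminal segment is not tame, given that $j\in T$. Averaging Lemma~\ref{terminal} gives
\begin{equation}\label{beta}
\int\beta\,d\nu\le\frac{24(\kappa+pn)}{p}\le24(\la\kappa+n).
\end{equation}

Read $\gamma$ backward and cut it at the first appearances of $d_1,\dots,d_{l-1}$. We get arcs $\delta_0,\dots,\delta_{l-1}$, on which $u_j$ varies by amounts $t_i$ with $\sum t_i=1$. Put $c_i=1$ for $i<l-1$, and $c_{l-1}=\la$.

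Fix $T$. Measure a tame terminal segment with the metric
\[
\sigma=\big(2\rho^2+(\la^2-2)|dv_0|^2\big)^{1/2}
\]
if it is a whole leaf, and with $\rho$ otherwise. Each $\delta_i$ contained in it then has length at least $c_i$. By Lemma~\ref{terminal}, the squares of the metrics used at any one point add up to at most $\sigma^2$. So (\ref{CS}) yields
\[
\int{\sum_i}'\,\frac{c_i^2}{t_i}\,d\nu\le\area(\sigma)=Z+(\la^2-1)X,
\]
where the sum is over the arcs $\delta_i$ contained in a tame terminal segment.

Given that $j\in T$, the arc $\delta_i$ is in the terminal segment exactly when $d_1,\dots,d_i\notin T$. Hence it enters the sum with probability at least $p(q^{2i}-\beta)_+$. By the Cauchy--Schwarz inequality, the expectation of the sum is at least $pR^2$, where
\[
R=\sum_ic_i\sqrt{(q^{2i}-\beta)_+}.
\]
The points $q,\dots,q^{l-1}$ divide $(0,1]$ into intervals with right endpoints $q^i$ and lengths $c_iq^i/\la$. Therefore
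\[
R\ge\la\int_0^1(1-\beta/x^2)_+\,dx=\la(1-\sqrt\beta)^2 .
\]
Thus $pR^2\ge(2\la-1)(1-4\sqrt\beta)$. Integrate over $\Gamma$, and note that (\ref{beta}) gives $4\int\sqrt\beta\,d\nu\le20\sqrt{Y(\la\kappa+n)}$.
\end{proof}

\begin{cor}\label{explicit}
If $Y\ge14400(N\kappa+n)$, then $Y^2\le2XZ$.
\end{cor}

\begin{proof}
Since $Y\le Z$, we may assume that $Y>2X$. Take $\la=5Y/(6X)$, so that $5/3<\la\le N$. The second factor on the left in Proposition~\ref{sampling} is at least $5Y/6=\la X$. Hence
\[
XZ\ge(\la^2-\la+1)X^2\ge\tfrac34\la^2X^2=\tfrac{25}{48}Y^2 .\qedhere
\]
\end{proof}

\begin{cor}\label{large}
If $Z\ge2500X^*$, then $Y\le1.04\sqrt{X^*Z}+2\cdot10^4n$.
\end{cor}

\begin{proof}
Take $\la=\sqrt{Z/X^*}\ge50$. We have $20\sqrt{Yw}\le Y/100+10^4w$ for $w\ge0$, and $10^4\la\kappa\le\sqrt{X^*Z}/100$. So Proposition~\ref{sampling} gives
\[
\tfrac{99}{100}Y\le\big(\tfrac{100}{99}+\tfrac1{100}\big)\sqrt{X^*Z}+10^4n .\qedhere
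\]
\end{proof}

\subsection{Deep leaves}\label{deepsec}

Fix $m=10^6$ and $k=2m$. A leaf is \emph{deep} if its depth exceeds $k$, and \emph{shallow} otherwise. All constants implied by $O(\cdot)$ are absolute. A set of leaves is \emph{negligible} if its measure is $O(\tau)$.

\begin{lem}\label{deep}
There are a measurable set $\Omega\subset S$ and a metric $\mu_*\ge\mu_\NN$ of area $O(\tau)$ such that
\[
\nu\{\text{deep leaves}\}\le\frac1{12500}\int_\Omega\rho^2+O(\tau),
\]
and $\Omega$ misses the first and second gaps of every leaf of $\mu_*$-length less than $1/2$.
\end{lem}

\begin{proof}
Say that $T$ \emph{selects} a deep leaf if it contains $d_0$, none of $d_1,\dots,d_m$, and at least one of $d_{m+1},\dots,d_{2m}$. When labels are chosen independently with probability $1/m$, this happens with probability at least $1/(8m)$. So we can fix a set $T$ that selects at least this fraction of the measure of the deep leaves. Put $\mu_*=\max(\mu_T,\mu_\NN)$.

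Discard the selected leaves whose terminal segments are not tame, and then those whose terminal segments have $\mu_*$-length at least $1/2$. By Lemma~\ref{terminal} and (\ref{LA}), the discarded set is negligible. Each remaining terminal segment joins two labels of $T$. Read backward, it contains the $m-1$ gaps that lead to the first appearances of $d_2,\dots,d_m$. These gaps are tame in $S_\NN$, and their labels are outside $T\cup\{0\}$. Let $\Omega$ be the union of all these gaps. By (\ref{LA}), the remaining leaves have measure at most $2(m-1)^{-2}\int_\Omega\rho^2$. Since $16m/(m-1)^2<1/12500$, the estimate follows.

Suppose that $z\in\Omega$ lies on the first or second gap of a leaf $\gamma$ with $\mu_*(\gamma)<1/2$. By (\ref{pair}) in $S_\NN$, both labels of this gap are outside $T\cup\{0\}$. So it is the second gap, and $\gamma$ misses $A_T$ before $z$. Follow $\gamma$ to $z$, and continue along a remaining terminal segment through $z$ to its end. This is a crossing of $S_T$ of $\mu_T$-length less than $1$, and one of its labels is $0$. It meets a tame crossing with both labels in $T$, contrary to (\ref{pair}).
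\end{proof}

\subsection{Words and bands}\label{bandsec}

A \emph{band} is an open arc of leaves of one foliation $\FF_j$. We identify it with the rectangle that these leaves fill. In the metric $|du_j|$ this is a flat rectangle of height $1$, with its \emph{base} on $\di S$ and its \emph{roof} on $A_j$.

A band is \emph{rigid}, with word $w$, if its leaves have word $w$ and the following holds. Whenever a path in the band starts on the base and meets the roof at most at its endpoint, its word is an initial part of $w$. If such a path does reach the roof, its word is all of $w$. Sub-bands of a rigid band are rigid. Put $M=2^{k+2}$.

\begin{lem}\label{bands}
There are $O(\tau)$ rigid bands, disjoint as subsets of $\Gamma$, that contain all but a negligible set of the shallow leaves and cover each point of $S$ at most $M$ times.
\end{lem}

\begin{proof}
In this proof $T$ is a uniformly random subset of $\NN$.

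\emph{Step 1: bounded overlap.}
Let $E_T\subset\Gamma$ be the open set of leaves that coincide with their terminal segments and are tame. Two such leaves of $\FF_j$ in the same channel bound a subrectangle of it. There $u_j$ is harmonic, equals $0$ and $1$ on the horizontal sides, and has zero normal derivative on the vertical sides. So it is the conformal height function, and all the gradient lines in between are leaves in $E_T$. Thus $E_T$ consists of at most $3\tau$ arcs, together with some full circles that come from annular channels.

It follows that $F(\gamma)=\PP(\gamma\in E_T)$ is a step function on $\Gamma$ with total variation at most $6\tau$. Averaging over levels, we find $s\in(1/M,2/M)$ such that $\Gamma_0=\{F>s\}$ has $O(\tau)$ boundary points. For distinct leaves through one point, the events $\gamma\in E_T$ are mutually exclusive by Lemma~\ref{terminal}. Hence the leaves in $\Gamma_0$ cover each point at most $M$ times. As $\di S$ has at most $\kappa+2$ components, $\Gamma_0$ contains $O(\tau)$ full circles. After removing a point from each circle, $\Gamma_0$ is a union of $O(\tau)$ bands.

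A leaf of depth $l$ is its own terminal segment with probability $2^{-l}$. So the leaves in $\Gamma_0$ have depth at most $k+1$. Moreover, a shallow leaf with $F\le s$ has a non-tame terminal segment with probability at least $2^{-k-1}$. By Lemma~\ref{terminal}, these leaves are negligible.

\emph{Step 2: initial segments.}
If $\gamma\in\Gamma_0$ meets $A_T$, its \emph{initial segment} is its part up to the first point on $A_T$. Let $\phi_T(\gamma)$ be the channel of $S_T$ containing this segment. Put $\phi_T(\gamma)=*$ if there is no such segment or no such channel. We claim that $\phi_T$ has $O(\tau)$ discontinuities on $\Gamma_0$, for every $T$.

Cut the bands along the leaves that start at corners of channels. This takes $O(\tau)$ cuts. On each resulting band $B$, of $\FF_j$ say, $\phi_T$ takes at most two values, a channel $Q$ and $*$. Suppose that a leaf with value $*$ lies between two leaves with value $Q$. Their initial segments bound a subrectangle $Q'$ of $Q$, which the middle leaf cannot leave before reaching $A_T$. So the middle leaf never reaches $A_T$. Hence $j\notin T$, and the leaf ends inside $Q'$. The roof of $B$ is connected and misses $\di Q'$, so all of it lies inside $Q'$. This cannot happen for two subrectangles with disjoint interiors. Thus the pattern $Q,*,Q,*,Q$ does not occur, and $\phi_T$ has at most four discontinuities on $B$.

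\emph{Step 3: rigidity.}
Give each point of $\Gamma_0$ a weight equal to the probability that $\phi_T$ is discontinuous there. The total weight is $O(\tau)$. So we can cut $\Gamma_0$ into $O(\tau)$ bands, on each of which $\phi_T$ is non-constant with probability less than $1/(2M)$.

Let $\beta'(\gamma)$ be the probability that $\gamma$ meets $A_T$ while $\phi_T(\gamma)=*$. This event implies $\mu_T(\gamma)\ge1$, so $\int_{\Gamma_0}\beta'\,d\nu=O(\tau)$ by (\ref{LA}). Discard the bands on which $\beta'\ge1/(2M)$ everywhere. Their union is negligible.

Let $B$ be a remaining band, and choose $\gamma\in B$ with $\beta'(\gamma)<1/(2M)$. Let $\alpha$ be a path as in the definition of rigidity, and suppose that its word is not an initial part of the word of $\gamma$. The label of the roof can only be the last letter of either word. So the words have a common beginning of length at most $k$, followed by a letter $a$ for $\gamma$ and a letter $b\ne a$ for $\alpha$. With probability at least $1/M$, the set $T$ contains $a$ and $b$ and avoids the common beginning. For one such $T$, the function $\phi_T$ is constant on $B$ and equal to a channel $Q$, whose labels must be $0$ and $a$. The path $\alpha$ lies strictly between two leaves of $B$. It is therefore confined to $Q$, between their initial segments, until it meets $A_T$. So it meets $A_a$ before $A_b$, a contradiction.
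\end{proof}

\subsection{Buffers and bundles}\label{bundlesec}

Cut $\di S$ at the endpoints of the bases of these bands. We get $O(\tau)$ open arcs $J$, each with a list of at most $M$ bands whose bases contain it. Apply the following procedure to each $J$ with a non-empty list. Let $P$ be the part over $J$ of a listed band with the longest word.

\begin{itemize}
\item If $P$ has width at most $2$, discard its leaves, delete its band from the list, and repeat.
\item Otherwise the buffers of $P$ lie over two end arcs of $J$. Let $I$ be the open arc between them. The parts over $I$ of all the listed bands form a \emph{bundle}, which we also denote by $I$, and we put $P_I=P$. Discard the leaves in the buffers of $P$, and repeat the procedure on each end arc, with the band of $P$ deleted from the list.
\end{itemize}

The procedure ends after at most $2^M$ steps for each $J$. So there are $O(\tau)$ bundles, their arcs $I$ are disjoint, and the discarded leaves are negligible. Let $w_I$ be the word of $P_I$. Its length $h_I$ is the \emph{height} of the bundle. Every leaf of the bundle has depth at most $h_I$.

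Consider all the bands $P_I$ and all the bands that make up the bundles. Let $\mu$ be the maximum of $\mu_*$ and the flat metrics on their buffers. Then $\area(\mu)=O(\tau)$. A path of $\mu$-length less than $1$ cannot cross a buffer horizontally, so for each of these bands:
\begin{equation}\label{trap}
\parbox{0.8\textwidth}{a path of $\mu$-length less than $1$ that starts on the base, outside the buffers, stays in the band until it meets the roof.}
\end{equation}

Call a leaf of a bundle \emph{good} if its $\mu$-length is less than $1/2$. By (\ref{LA}), the other leaves of the bundles are negligible. Hence
\begin{equation}\label{count}
Y\le\nu\{\text{good leaves}\}+\nu\{\text{deep leaves}\}+O(\tau).
\end{equation}
A good leaf of $I$ starts outside the buffers of $P_I$. It also starts outside the buffers of its own band, since the leaves in those have $\mu$-length at least $1$. By (\ref{trap}), the rigidity of $P_I$ and the bound on the depth, \emph{the word of a good leaf of $I$ is an initial part of $w_I$}. All its gaps are tame in $S_\NN$, because $\mu\ge\mu_\NN$.

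\subsection{Overlapping of bundles}\label{overlapsec}

For $1\le i\le h_I$, let $G_i(I)$ be the union of the $i$-th gaps of the good leaves of $I$.

\begin{lem}\label{overlap}
Each point lies in at most two of the sets $G_i(I)$. If $G_i(I)$ meets $G_{i'}(I')$ and $(I,i)\ne(I',i')$, then $I\ne I'$ and
\[
\max(h_I,h_{I'})\le i+i'-2 .
\]
\end{lem}

\begin{proof}
An $i$-th gap in $I$ joins the $i$-th letter of $w_I$ to an earlier letter or to $0$. So its pair of labels determines $i$, and (\ref{pair}) shows that the sets $G_i(I)$ of one bundle are disjoint.

Now let $I\ne I'$. Let $z$ lie on the $i$-th gap of a good leaf $\gamma$ of $I$ and on the $i'$-th gap of a good leaf $\gamma'$ of $I'$. Let $\alpha$ be the path that follows $\gamma$ to $z$ and then follows $\gamma'$ backward to $\di S$. Then $\mu(\alpha)<1$, and $\alpha$ meets at most $i+i'-2$ archipelagos.

Since $\alpha$ ends outside $I$, it does not stay in the band of $\gamma$. By (\ref{trap}) and rigidity, it meets all the archipelagos that $\gamma$ meets. The same holds for $\gamma'$, by symmetry. So $\alpha$ meets at least $\max(i,i')$ archipelagos.

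Suppose that $\alpha$ misses the roof of $P_I$. Then $\alpha\subset P_I$ by (\ref{trap}). The parts of $\gamma$ and $\gamma'$ before $z$ are now paths in $P_I$ starting on its base, so their words are initial parts of $w_I$. Hence $\alpha$ meets only $\max(i,i')-1$ archipelagos, a contradiction. Thus $\alpha$ meets the roof of $P_I$, and \emph{every letter of $w_I$ appears on $\alpha$}. This gives $h_I\le i+i'-2$, and likewise for $h_{I'}$.

It also shows that the two gaps end on different archipelagos. Indeed, a common one would be a letter of $w_I$ that neither leaf meets before $z$. By (\ref{pair}), only two labels are available at $z$, so there is no third bundle.
\end{proof}

\subsection{$a$- and $b$-moduli}

For a bundle $I$ of height $h$, let $a_l=a_l(I)$ be the measure of its good leaves of depth $l$. Let $b_i=b_i(I)$ be the extremal width of the family of $i$-th gaps of its good leaves. The good leaves of depth $l$ all belong to one foliation, so $a_l$ is their extremal width. Since the sets $G_i(I)$ are disjoint, the Series Law gives
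\begin{equation}\label{series}
a_l\le b_1\oplus\dots\oplus b_l,\qquad\text{where }x\oplus y=(x^{-1}+y^{-1})^{-1}.
\end{equation}
Define weights $\pi_2,\dots,\pi_h$ as follows. If $h=2$, then $\pi_2=1$. If $h\ge3$, then
\[
\pi_2=\tfrac32,\qquad \pi_i=1\ \ (2<i<h),\qquad \pi_h=\tfrac12 .
\]
Put $\theta=1/250$ and, omitting the terms with index greater than $h$,
\[
z_I=b_1+\pi_2b_2+(1-\theta)\sum_{i\ge3}\pi_ib_i .
\]

\begin{lem}\label{budget}
For every $\la\ge1$,
\[
\sum_I\big(\la^2b_1(I)+z_I\big)+2\theta\int_\Omega\rho^2\le\la^2X+Z .
\]
\end{lem}

\begin{proof}
Give the set $G_i(I)$ the weight $2$ if $i=1$, the weight $\pi_2$ if $i=2$, and the weight $(1-\theta)\pi_i$ if $i\ge3$. Give $\Omega$ the weight $2\theta$. We check that the total weight at each point is at most $2$.

By Lemmas \ref{deep} and \ref{overlap}, a point of $\Omega$ lies in at most two sets $G_i(I)$, both with $i\ge3$. This settles the points of $\Omega$. Elsewhere, only the weights $2$ and $3/2$ need attention. A set $G_1(I)$ meets no other set $G_{i'}(I')$, since otherwise $i'\le h_{I'}\le i'-1$. If $h_I\ge3$ and $G_2(I)$ meets another set $G_{i'}(I')$, then $h_I\le i'$ and $h_{I'}\le i'$. So $i'=h_{I'}\ge3$, and the second set has weight at most $1/2$.

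We have $b_i(I)\le\int_{G_i(I)}\rho^2$. Integrating the weights against $\rho^2$, we get
\[
\sum_I\big(b_1(I)+z_I\big)+2\theta\int_\Omega\rho^2\le X+Z .
\]
Also $b_1(I)\le\int_{G_1(I)}|dv_0|^2$, so $\sum_Ib_1(I)\le X$. Multiply this by $\la^2-1$ and add.
\end{proof}

\subsection{An arithmetic inequality}

\begin{lem}\label{arith}
Let non-negative numbers $a_l,b_l$, $1\le l\le h$, satisfy {\rm(\ref{series})}, and let $a=\sum a_l$. Then
\[
a^2\le C_h\,b_1\Big(b_1+\sum_{i=2}^h\pi_ib_i\Big),
\]
where $C_h=32/27$ for $h\le2$ and $C_h=1.18$ for $h\ge3$.
\end{lem}

\begin{proof}
The case $h=1$ is trivial. Otherwise we may assume that all $b_i>0$, that $a_1=b_1=1$, and that $a_l=a_{l-1}\oplus b_l$. Put $t=2a/C_h\ge27/16$, and define
\[
g_h=0,\qquad g_{l-1}=\big(\sqrt{t+g_l}-\sqrt{\pi_l}\big)^2 .
\]
For every real $r$ we have $x\oplus y\le(1-r)^2x+r^2y$. Taking $r=\sqrt{\pi_l/(t+g_l)}$ gives
$(t+g_l)a_l-\pi_lb_l\le g_{l-1}a_{l-1}$. Summing over $l$, we obtain
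\[
ta-\Big(1+\sum_{i\ge2}\pi_ib_i\Big)\le t-1+g_1 .
\]
By the choice of $t$, it remains to prove that
\begin{equation}\label{goal}
4(t-1+g_1)\le C_ht^2 .
\end{equation}
If $h=2$, this is equivalent to $(2\sqrt t-3)^2(\sqrt t+3)\ge0$.

Let $h\ge3$. The map $g\mapsto(\sqrt{t+g}-1)^2$ is increasing, and its value is at most $g$ when $g\ge(t-1)^2/4$. Hence
\[
g_2\le\max\Big\{\frac{(t-1)^2}4,\ \big(\sqrt t-\sqrt{1/2}\big)^2\Big\}.
\]
As $t>3/2$, the number $g_1$ increases with $g_2$. So it suffices to check (\ref{goal}) for these two values of $g_2$.

For the first value, put $c=\sqrt6-1$. Then
\[
4(t-1+g_1)=4t-4+(t-c)^2=\frac4{2+c}\,t^2-\frac{2-c}{2+c}\,(t-2-c)^2<1.16\,t^2 .
\]
For the second value, put $s=\sqrt{2t}>1.8$. Since $2.35^2+0.69^2<6$, the Cauchy--Schwarz inequality gives
\[
t-1+g_1=\tfrac32s^2-s+1-\sqrt{6\big((s-\tfrac12)^2+\tfrac14\big)}\le1.5s^2-3.35s+1.83 .
\]
Thus $4(t-1+g_1)/t^2\le f(1/s)$, where $f(x)=24x^2-53.6x^3+29.28x^4$. We have $f'(x)=48x(1-3.35x+2.44x^2)$. So the maximum of $f$ on $[0,1/1.8]$ is attained at $x=0.4386\ldots$, and it equals $1.178\ldots<1.18$.
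\end{proof}

\subsection{Completion of the proof of the Sharp Law}

If $Z\ge2500X^*$, we use Corollary~\ref{large}, since $1.04^2<32/27$. If $Z<2500X^*$ and $X^*>X$, then $Y\le Z=O(\kappa)$. In the remaining case $X^*=X$, and $\la=\sqrt{Z/X}$ lies in $[1,50]$.

Since $1.18/(1-\theta)<32/27$, Lemma~\ref{arith} gives, for every bundle,
\[
\sum_la_l(I)\le\sqrt{\tfrac{32}{27}\,b_1(I)\,z_I}\le\sqrt{\tfrac{32}{27}}\ \frac{\la^2b_1(I)+z_I}{2\la}.
\]
Sum over the bundles and apply Lemma~\ref{budget}:
\[
\nu\{\text{good leaves}\}\le\sqrt{\tfrac{32}{27}XZ}-\frac\theta\la\int_\Omega\rho^2 .
\]
As $\theta/\la\ge1/12500$, Lemma~\ref{deep} and (\ref{count}) yield $Y\le\sqrt{\frac{32}{27}XZ}+O(\tau)$. \qed

\section{The threshold}

\subsection{Upper bound}

If $Y\ge10^6N\kappa$, then $X\ge Y/N\ge10^6\kappa$, so $X^*=X$. If also $Y\ge10C(\kappa+n)/\eps$, with $C$ from the Sharp Law, then $(1-\eps/10)^2Y^2\le\frac{32}{27}XZ$. This implies part (i) of the Threshold Theorem.

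\subsection{Clusters of circles}

For part (ii) we use circles as islands, and thicken them slightly at the end. Let $L$ be a large integer, $r=1/(10L)$ and $\ell=2\pi/\log(1/r)$. Choose $L$ disjoint disks $|z-p_l|<r$ in $\{0<|z|<1/2\}$. For $s\ge1$, consider the unit disk with the $sL$ archipelagos
\[
|z-p_l|=r^{10+i/s},\qquad 1\le l\le L,\quad 0\le i<s .
\]
Comparison with round annuli gives
\[
X\le\frac{2\pi}{\log2}<10,\qquad Y\ge\frac{sL\ell}{12},\qquad
Z\le L\ell\Big(\frac19+2s(s-1)\Big).
\]
Fix $L$ so that $L\ell>10^4$, and put $N_0=L+2$. Then $Y>800s$ and $Y^2>3XZ$ for every $s$. For $s=1$ we also have $Z\le\frac43Y$, and therefore
\begin{equation}\label{Delta}
\Delta:=Y-\tfrac23X-\tfrac49Z\ge Y/3 .
\end{equation}
Taking full preimages of the archipelagos under a branched covering of degree $g$ multiplies $X$, $Y$ and $Z$ by $g$. It preserves both $Y^2>3XZ$ and (\ref{Delta}).

\subsection{Lower bound}

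It suffices to treat the two terms of $K$ separately.

Take $s=\lfloor N/L\rfloor$ and $g=\lfloor\kappa/L\rfloor+1$, and pass to the covering $w^g=\prod_l(z-p_l)$. Each circle has a connected preimage, and the new surface has $-\chi=(g-1)L-g\le\kappa-1$. Here $Y>800sg\ge cN\kappa$ and $Y^2>3XZ$. This accounts for the term $N\kappa$.

Now take $s=1$. Use either the same covering, or the covering $z\mapsto z^g$ of the disk with $g=\lfloor(n-2)/L\rfloor$. One of them gives a configuration whose $Y$-modulus $Y_1$ is at least $c(\kappa+n)$. If $\eps\ge1/3$, we are done. Otherwise add to it, disjointly, the cylinder from the Introduction. Choose $W$ so that the total $Y$-modulus is $Y=Y_1/(3\eps)$. The cylinder has $\Delta=0$, so the union has $\Delta\ge\eps Y$ by (\ref{Delta}). Hence
\[
\sqrt{\tfrac{32}{27}XZ}\le\tfrac23X+\tfrac49Z\le(1-\eps)Y,
\]
and so $Y^2>(\frac{32}{27}+\eps)XZ$. Finally, glue the two surfaces along a short boundary arc. This lowers $\chi$ by $1$. It changes the moduli arbitrarily little, because a point has zero capacity. The result has parameters at most $N,n,\kappa$, which proves part (ii). \qed

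\section{Covering Lemma}

Write $x=\WW(V,\bar B)$, $y=\WW(U,\bar\Lambda)$ and $z=\WW(B',\bar B)$. After uniformization, $U$ and $V$ are unit disks. Concerning $\Lambda$ and $B$, we will use only that $f(\Lambda)\subset B$. So, enlarging $B$ slightly, we may assume that $\di B$ is smooth and contains no critical values.

By \cite[Proposition 3.1]{KL}, there is a branched covering $h:S\to U$ such that $g=f\circ h$ is Galois, of finite degree $G$, and is ramified only over the critical values of $f$. Take as archipelagos the parts of $g^{-1}(\bar B)$ lying in the individual components of $g^{-1}(B')$. There are at most $D-1$ critical values, so $\kappa\le G(D-1)$. Also $n\le G$. Pulling back the harmonic measures gives $X=Gx$ and $Z\le Gz$.

Let $A'$ be a component of $h^{-1}(\Lambda')$, and let $e=\deg(h:A'\to\Lambda')$. All but finitely many vertical leaves of the annulus $U\sm\bar\Lambda$ have $e$ lifts joining $\di S$ to the archipelago $A\subset A'$. Hence $\WW(S,A)\ge ey$. The Galois group permutes the $G/(de)$ archipelagos transitively, so $Y\ge Gy/d$. Dividing the Sharp Law by $G$, we obtain
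\[
\frac yd\le\sqrt{\tfrac{32}{27}\max\{x,10^6D\}\,z}+CD .
\]
By assumption $y>D^2/(c\eps)$, and always $y\le Dx$. If $c$ is small enough, it follows that $x\ge10^6D$ and $CD\le\eps y/(10d)$. Hence $y^2\le(\frac{32}{27}+\eps)d^2xz$, as required. \qed

\section{Appendix: Extremal width and flat cylinders}

\subsection{Extremal width}

The width of a family of curves is the infimum of the areas of the metrics in which all its curves have length at least $1$. We use the following standard facts; see \cite[Chapter 4]{A} and \cite[Appendix]{KL}.

The width $\WW(S,A)$ is the least Dirichlet integral of a function equal to $0$ on $\di S$ and to $1$ on $A$, and the minimizer is harmonic off $A$. In particular, $\WW$ is multiplied by the degree when $(S,A)$ is pulled back by a branched covering. A measurable family of vertical segments in a rectangle of height $1$ has width equal to its transverse measure. Finally, suppose that families of widths $b_1,\dots,b_l$ lie in disjoint measurable sets, and that each curve of another family contains a curve from each of them. The \emph{Series Law} says that the latter family has width at most $b_1\oplus\dots\oplus b_l$.

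\subsection{Flat cylinders}\label{strebel}

The following result is due to Hubbard and Masur \cite{HM} and to Renelt; see also \cite[\S21]{S}.

\begin{heights}
On a closed Riemann surface of genus at least $2$, fix disjoint, essential, pairwise non-homotopic simple closed curves, and a positive number for each. There is a unique holomorphic quadratic differential whose closed horizontal trajectories fill the surface, apart from the critical graph, with one cylinder homotopic to each curve and having the prescribed number as its height.
\end{heights}

Let $\Sigma$ be a compact connected bordered surface with $\chi(\Sigma)<0$. Apply the theorem on its double to the components of $\di\Sigma$, with all heights equal to $2$. By uniqueness, the reflection in $\di\Sigma$ is an isometry that preserves each cylinder and the orientation of its middle circle. This circle is connected and invariant, so it meets the fixed set $\di\Sigma$. It is then fixed pointwise, and hence is a component of $\di\Sigma$.

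Thus $\Sigma$ consists of cylinders of height $1$ glued along a graph, onto which $\Sigma$ deformation retracts. Every vertex of the graph has valence at least $3$, so it has at most $3|\chi(\Sigma)|$ edges.

\end{document}
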